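\documentclass{amsart}
\usepackage{amsmath,amssymb,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Tr}{Tr}

\title[Unitary groups as Galois groups over $\Q$]{The unitary groups $U_n(4)$, and $U_n(q)$ for large $n$, as Galois groups over $\Q$}
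\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 12F12; Secondary 14D05, 14H30, 20G40}

\begin{document}

\begin{abstract}
For every $n\ge4$ we construct a regular extension of $\Q(t)$ with Galois group $\SU_n(4)$. Together with Shaska's theorem for $n=3$, this realizes all the simple groups $U_n(4)$ over $\Q$. For an arbitrary prime power $q$ we do the same for $\SU_n(q)$, and for $\SL_n(q)$ if $q\ge5$, whenever $n\ge2q+4$ for odd $q$ and $n\ge20q+4$ for even $q$. No congruence condition is imposed on $n$ or on $q$.
\end{abstract}

\maketitle

\section{Introduction}

Call a finite group \emph{regular over $\Q$} if it is the Galois group of an extension of $\Q(t)$ in which $\Q$ is algebraically closed. This property passes to quotients, and by Hilbert's irreducibility theorem a nontrivial group which has it occurs infinitely often as a Galois group over $\Q$. It is expected of every finite group, but it is unknown for most simple groups of Lie type over fields which are not prime \cite{MM}. Shaska \cite{Sh} has recently established it for $U_3(4)$, by a computer-assisted study of a Hurwitz curve. We establish it for the whole series $U_n(4)$, and for all but finitely many members of every series $U_n(q)$. Here $U_n(q)=\operatorname{PSU}_n(q)$, with matrices over $\F_{q^2}$.

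Our result is Theorem~\ref{thm:main}. It says that $\SU_n(4)$ is regular over $\Q$ for all $n\ge3$, the case $n=3$ being quoted from \cite{Sh}. It says further that, for every prime power $q$, the group $\SU_n(q)$ is regular over $\Q$ if
\[
n\ge4\varphi(q+1)+2\quad(q\text{ odd}),\qquad n\ge20\varphi(q+1)+4\quad(q\text{ even}),
\]
where $\varphi$ is Euler's function. The same holds for $\SL_n(q)$, $q\ge5$, with $q-1$ in place of $q+1$. Often $q\pm1$ can be replaced by a small divisor. For example, $\SU_n(p)$ is regular over $\Q$ for all $n\ge10$ and all odd primes $p\not\equiv1\pmod{12}$. Our proofs use no computer.

\subsection*{The idea}
The groups appear as monodromy groups on the parabolic cohomology $W$ of a family of local systems $\cM\otimes\chi$ on the line. The system $\cM$ is symplectic, and $\chi$ is a character of order $N$ whose branch points are the conjugates of a variable element $A$ of $\Q(\zeta_N)$. Over $\C$ one of these points can be moved alone. The result is a middle convolution, and Wagner's theorem on homologies shows that its monodromy group contains $\SU(W)$. The difficulties are to make the determinant of $W$ trivial over $\Q$, and to obtain every rank.

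\subsection*{The determinant}
Up to a character of the parameters of $\cM$, the determinant of $W$ is given by its local monodromy. The involution $A\mapsto\bar A$ fixes the unknown character and takes $W$ to its dual, so this character has order at most two (Proposition~\ref{prop:det}). We then choose $\cM$ so that the cover of the parameter space which trivializes the determinant is again a rational variety. This is what removes all conditions on $\gcd(n,q\pm1)$.

\subsection*{Odd rank in characteristic two}
For even $q$ the cohomology of $\chi$ alone has even rank, and there are no quadratic characters with which to change the parity. We take for $\cM$ a pullback of a cover with group $\operatorname{Sym}_6=\operatorname{Sp}_4(2)$ or $\operatorname{Alt}_5=\SL_2(4)$ which has exactly one branch point with transvection monodromy. For $q=4$ we put the branch points of $\chi$ over the two points of order five of the second cover. Each of them then contributes one to the rank instead of two, and all $n\ge5$ are reached. For $n=4$ we use a curve of genus one.

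\subsection*{Related work}
The method goes back to V\"olklein \cite{V92,V93}, who used characters with conjugate branch points to realize general linear and unitary groups in even dimensions which are large with respect to $q$. Dettweiler and Reiter \cite{DR00} obtained odd dimensions for odd $q$ from the middle convolution of Katz \cite{Katz}. Realizations of the general groups give the simple groups when $\gcd(n,q\pm1)=1$; in particular some of the groups $U_n(4)$ with $n$ even were known. The cohomological framework is that of Dettweiler and Wewers \cite{DW1,DW2}.

The closest results with control of the determinant are the following two. Dettweiler \cite{De} realized $\SL_{2m+1}(q)$ for $q\equiv5\pmod8$ and $m>6+2\varphi((q-1)/4)$. Nesterov \cite{Ne} realized series of simple linear and unitary groups in odd characteristic from cyclic covers of odd prime degree $\ell$, in dimensions $n\equiv-2\pmod{\ell-1}$ not divisible by $\ell$, with a further condition at the prime $2$ in part of the unitary case. Within their congruence classes, several of these earlier results reach smaller $n$ than our general bounds. In dimension three, $U_3(8)$ and $U_3(9)$ have been realized over $\Q$, though not regularly \cite{Sh2}.

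Two further ingredients are borrowed. Quadratic twists of an elliptic surface are used for orthogonal groups by Hall \cite{Ha} and Zywina \cite{Zy}, and the splitting of the cohomology when points collide is familiar from Deligne and Mostow \cite{DM}.

\subsection*{Organization}
Section~\ref{sec:prelim} contains the tools. Section~\ref{sec:large} treats arbitrary $q$ and large $n$, and Section~\ref{sec:four} treats $q=4$. The main theorem is assembled in Section~\ref{sec:main}, and Section~\ref{sec:open} says what is left open.

\section{Preliminaries}\label{sec:prelim}

\subsection{The groups}
Let $q$ be a power of a prime $p$. We treat two cases together. In the \emph{unitary case} $\Lambda=\F_{q^2}$, and $\G(W)=\SU(W)$ for a nondegenerate hermitian space $W$ over $\Lambda$. In the \emph{linear case} $\Lambda=\F_q$ and $\G(W)=\SL(W)$. For $\dim W\ge4$ these groups are perfect.

An integer $N\ge3$ is \emph{admissible} if $\Lambda$ is generated over $\F_p$ by an element $\zeta$ of order $N$, and moreover
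\begin{itemize}
\item in the unitary case, $N$ divides $q+1$;
\item in the linear case, $N$ does not divide $q_0+1$ if $q=q_0^2$.
\end{itemize}
The number $q+1$ is admissible in the unitary case, and $q-1$ is admissible in the linear case if $q\ge5$. We fix $N$ and $\zeta$, and put $d=\varphi(N)$.

The words irreducible and primitive refer to the algebraic closure of $\Lambda$. A \emph{homology} is a diagonalizable map whose fixed space is a hyperplane. A \emph{binomial} is a polynomial $X^\ell-c$ with $\ell\ge2$. If a linear map $w$ permutes $\ell\ge2$ independent subspaces cyclically, then its minimal polynomial is divisible by a binomial: take an eigenvector of $w^\ell$ in one of the subspaces.

Wagner's theorem \cite{Wa}, \cite[Theorem~II.2.3]{MM} is the following. Let $R<\GL_n(\overline{\F}_p)$, $n\ge3$, be finite, irreducible, primitive and generated by homologies of order at least three. Then, up to conjugacy, $R$ lies between $\SL_n(q_0)$ and $\GL_n(q_0)$ or between $\SU_n(q_0)$ and $\GU_n(q_0)$ for some $q_0$, unless $n\le4$ and the homologies have order three.

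\begin{lemma}\label{lem:group}
Let $\dim W\ge5$, or $\dim W=4$ and $N>3$. An irreducible primitive subgroup $\Gamma$ of $\GU(W)$, respectively $\GL(W)$, which contains a homology of order $N$ contains $\G(W)$.
\end{lemma}

\begin{proof}
Let $R$ be the normal subgroup generated by the homologies of order $N$. By Clifford's theorem it acts homogeneously, and the multiplicity is one since it contains a homology. The minimal polynomial of a homology of order $N\ge3$ is not a binomial, so $R$ is primitive, and Wagner's theorem applies.

The traces of $R$ generate $\Lambda$. Hence $\Lambda=\F_{q_0}$ in the first alternative, and $\Lambda=\F_{q_0^2}$ and $N\mid q_0+1$ in the second. In the unitary case the first alternative is excluded by the order of $R$. In the linear case the second is excluded by admissibility. So $[R,R]$ has the order of $\G(W)$, and it is contained in $\G(W)$.
\end{proof}

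\subsection{Parabolic cohomology}\label{sec:par}
Let $\pi\colon C\to S$ be a smooth proper family of curves of genus $g_C$ over a smooth variety in characteristic zero. Let $D\subset C$ be finite and \'etale over $S$, let $j$ be the inclusion of $C\setminus D$, and let $\cL$ be a local system of $\Lambda$-spaces of rank $r$ on $C\setminus D$, irreducible and nontrivial on the geometric fibers. Then
\[
W(\cL)=R^1\pi_*j_*\cL
\]
is a local system on $S$, compatible with base change and with passage to the complex topology; see \cite{DW1,DW2}. The sheaf $j_*\cL$ has no $H^0$ and no $H^2$ on the fibers. If $v_z$ denotes the local monodromy of $\cL$ at a point $z$ of a fiber, the Euler characteristic gives
\begin{equation}\label{eq:rank}
\rk W(\cL)=(2g_C-2)\,r+\sum_z\rk(v_z-1).
\end{equation}
The points with $v_z\ne1$ are called \emph{singular}. The \emph{geometric monodromy group} of $W(\cL)$ is the image of $\pi_1(S(\C))$.

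A local system $\cM$ of $\F_q$-spaces is \emph{symplectic} if it has a perfect alternating pairing with values in $\F_q(1)=\F_q\otimes\mu_p$. For such an $\cM$ and a character $\chi$ with values in $\langle\zeta\rangle$, Poincar\'e duality gives
\begin{equation}\label{eq:dual}
W(\cM\otimes\chi^{-1})\simeq W(\cM\otimes\chi)^\vee .
\end{equation}
In the unitary case $\chi^{-1}=\chi^q$, and the cup product is a hermitian form on $W(\cM\otimes\chi)$ with values in $\Lambda$. It is preserved by the whole \'etale fundamental group of $S$. For $p=2$ the Tate twist is trivial, and the same holds for $W(\chi)$.

Local monodromy will be computed as follows. Let $C=\PP^1\times S$, and let $\gamma$ be a loop in a small ball about a boundary point of $S$. Let $\Delta\subset\PP^1(\C)$ be a union of disjoint open discs, outside which the family extends over the ball without collisions. Then $\gamma$ acts trivially on the cohomology of $\PP^1\setminus\Delta$. Hence, in the Grothendieck group of representations of $\gamma$ modulo the trivial one,
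\begin{equation}\label{eq:local}
[W(\cL)]=-[R\Gamma_c(\Delta,j_*\cL)] .
\end{equation}

\begin{lemma}\label{lem:regular}
Let $W$ be a local system of rank at least four on a smooth geometrically connected variety $S$ over $\Q$, hermitian in the unitary case, whose geometric monodromy group contains $\G(W)$. Let $S'\to S$ be a composite of torsors under commutative algebraic groups. Suppose that $\det W$ is trivial on $S'$, and that a nonempty open subset of $S'$ is isomorphic over $\Q$ to an open subset of an affine space. Then $\G(W)$ is regular over $\Q$.
\end{lemma}

\begin{proof}
By the homotopy sequence, the fundamental group of a component of a torsor under a commutative group maps onto a subgroup which contains the commutator subgroup. Since $\G(W)$ is perfect, the geometric monodromy group on the given open subset contains $\G(W)$. The arithmetic monodromy group there is contained in $\G(W)$. This gives a regular extension of $\Q(t_1,\ldots,t_m)$ with group $\G(W)$. By Bertini's theorem we may restrict it to a general line \cite[\S4.1]{Se}.
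\end{proof}

\subsection{Middle convolution}\label{sec:mc}
For $\lambda\in\Lambda^\times$ and an invertible holomorphic function $u$, let $\cK_\lambda(u)$ be the pullback by $u$ of the system of rank one on $\C^\times$ with monodromy $\lambda$. Let $\cV$ be an irreducible local system of rank $r$ on $\C\setminus D$ with at least two singular points in $D$, and let $\lambda\ne1$. Consider the family
\[
\cL=\cV\otimes\cK_\lambda(x-b),\qquad b\in\C\setminus D .
\]
Then $W=W(\cL)$ is the \emph{middle convolution} of $\cV$. For $z\in D\cup\{\infty\}$ let $v_z$ be the local monodromy of $\cL$ at $x=z$, and $w_z$ that of $W$ at $b=z$.

\begin{proposition}[Katz, Dettweiler--Reiter]\label{prop:mc}
The system $W$ is irreducible. For $z\in D$ the action of $w_z$ on $\im(w_z-1)$ is similar to the action of $\lambda v_z$ on $\im(v_z-1)$. In particular
\[
\det w_z=\lambda^{\rk(v_z-1)}\det v_z .
\]
\end{proposition}

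This is \cite[Corollary~3.6 and Lemma~4.1]{DR00}, over any field. The matrices used there are identified with $W$ in \cite[\S\S3--4]{DR03}, by a computation with cocycles which is independent of the coefficient field; see also \cite[\S2]{DW1}. A M\"obius transformation changes $W$ only by a character. So the proposition also describes a scalar multiple of $w_\infty$.

Let $\mu_z$ be the minimal polynomial of $\lambda v_z$ on $\im(v_z-1)$. We call $z\in D\cup\{\infty\}$ \emph{exceptional} if $(X-1)\mu_z(X)$ is divisible by a binomial.

\begin{lemma}\label{lem:big}
Let $n=\rk W$ satisfy the bound of Lemma~\ref{lem:group}, and let $W$ be hermitian in the unitary case. Suppose that some $w_z$ is a homology of order $N$. Suppose also that no point is exceptional, or that at most two are and $n>2r$. Then the monodromy group of $W$ contains $\G(W)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:group} it suffices to prove primitivity. A system of $s\ge2$ blocks defines a connected cover of $\PP^1$ of degree $s$. The minimal polynomial of $w_z$, rescaled if $z=\infty$, divides $(X-1)\mu_z(X)$. So the cover is branched only at exceptional points. It therefore has exactly two branch points, and at each of them $w_z$ permutes all the blocks cyclically. The eigenspaces of $w_z$ then have dimension at most $n/2$. But one of them has dimension at least $n-r>n/2$.
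\end{proof}

\subsection{Characters of order $N$ over $\Q$}
Let $K=\Q(\zeta_N)\subset\C$, with the automorphisms $\sigma_i\colon\zeta_N\mapsto\zeta_N^i$ for $i\in(\Z/N)^\times$. For a variety $S$ over $\Q$ and a function $u$ on $S_K$ put $u_i=\sigma_i^{-1}u$ and $\bar u=u_{-1}$. If $u$ is a unit, it has a Kummer class in $H^1(S_K,\Z/N)$. Take its corestriction to $S$ and apply $1\mapsto\zeta$. We obtain a local system $\langle u\rangle$ of rank one on $S$, defined over $\Q$. It is multiplicative in $u$, and
\begin{equation}\label{eq:bracket}
\langle u\rangle^N=1,\qquad\langle\bar u\rangle=\langle u\rangle^{-1},\qquad\langle u\rangle_\C=\bigotimes_i\cK_{\zeta^i}(u_i).
\end{equation}
The last two formulas hold because conjugation by $\sigma_i$ takes the Kummer class of $u$ to $i$ times that of $u_i$.

Let $\A_K$ be the Weil restriction of the affine line from $K$ to $\Q$, an affine space of dimension $d$. It has a tautological $K$-valued function $A$, and the $A_i$ are independent coordinates over $\C$. The character
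\[
\chi=\langle x-A\rangle
\]
has monodromy $\zeta^i$ at $x=A_i$. It is unramified at infinity, since $\sum i\equiv0$ modulo $N$. The involution $\iota\colon A\mapsto\bar A$ of $\A_K$ is defined over $\Q$, and $\iota^*\chi=\chi^{-1}$.

\section{Large rank}\label{sec:large}

\subsection{The determinant}\label{sec:det}
Let $T$ be a smooth geometrically connected variety over $\Q$. Let $D_1,\ldots,D_s\in\mathcal O(T)[x]$ be polynomials whose product has invertible leading coefficient and invertible discriminant. Let $\cM$ be a symplectic local system of rank $r$ on the complement of their zeros, irreducible on the geometric fibers. Suppose that $\rk(v_z-1)$ has the value $e_\nu$ at the roots of $D_\nu$, and the value $e_\infty$ at infinity. Put
\[
D=\prod_\nu D_\nu^{e_\nu},\qquad\delta=\prod_{i\ne1}(A-A_i).
\]
Let $S\subset T\times\A_K$ be the open set on which the $A_i$ are distinct and are not roots of any $D_\nu$. On $S$ we have $W=W(\cM\otimes\chi)$, and by \eqref{eq:rank} its rank is
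\begin{equation}\label{eq:n}
n=r(d-2)+\deg D+e_\infty .
\end{equation}

\begin{proposition}\label{prop:det}
There is a character $\eta$ of $\pi_1(T)$ with $\eta^2=1$ such that
\[
\det W=\langle\delta^rD(A)\rangle\otimes\eta .
\]
\end{proposition}

\begin{proof}
Move $A_i$ and fix the other coordinates. Then $W$ is a middle convolution with $\lambda=\zeta^i$. The local monodromy of $\cM$ has determinant one. So by Proposition~\ref{prop:mc} the monodromy of $\det W$ is $\zeta^{ie_\nu}$ about a root of $D_\nu$, and $\zeta^{r(i+j)}$ about $A_j$. By \eqref{eq:bracket} the character $\langle\delta^rD(A)\rangle$ has the same monodromy.

These loops include meridians of all the components of the complement of $S$. Hence the quotient $\eta$ of the two characters extends to $T\times\A_K$, and so comes from $T$. In particular $\iota^*\eta=\eta$. On the other hand $\iota$ inverts $\det W$ by \eqref{eq:dual}, and it inverts $\langle\delta^rD(A)\rangle$ by \eqref{eq:bracket}. Thus $\eta=\eta^{-1}$.
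\end{proof}

\subsection{Odd characteristic}

\begin{theorem}\label{thm:odd}
Let $q$ be odd and $n\ge4d+2$. Then $\SU_n(q)$, respectively $\SL_n(q)$, is regular over $\Q$.
\end{theorem}

\begin{proof}
\emph{The family.} The elliptic curve $Y^2=X(X^2+2X+x)$ has discriminant $64x^2(1-x)$, and fibers of the types $\mathrm I_2$, $\mathrm I_1$, $\mathrm{III}^*$ at $x=0,1,\infty$. Let $\cE$ be its $p$-torsion, tensored with $\F_q$. It is symplectic by the Weil pairing. Its local monodromies at $0$ and $1$ are transvections, and the one at infinity has square $-1$. So the two transvections have different fixed lines, and $\cE$ is irreducible.

Write $n=2d+2m+e$ with $e\in\{0,1\}$, so that $m\ge d+1$. Let $T$ be the space of monic polynomials $g$ of degree $m$ for which $x(x-1)g$ is squarefree. Let $\cM$ be the twist of $\cE$ by the quadratic character of $x^eg(x)$. Then
\[
D=x^{1+e}(x-1)g^2,\qquad e_\infty=2,
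\]
and $W$ has rank $n$ by \eqref{eq:n}.

\emph{The monodromy.} Move $A_1$, so that $\lambda=\zeta$. At $z=1$ we obtain a homology of order $N$. At the finite singular points $\mu_z$ is one of
\[
X-\zeta,\qquad X+\zeta,\qquad(X+\zeta)^2,\qquad X-\zeta^{1+j}\ \ (z=A_j).
\]
A binomial of degree two has opposite roots. One of degree three has three distinct roots or a triple root. Since $\zeta\ne\pm1$, the only points which can be exceptional are $\infty$ and a point $A_j$ with $\zeta^{1+j}=-1$. By Lemma~\ref{lem:big} the geometric monodromy group contains $\G(W)$.

\emph{The character $\eta$.} It is the quadratic character of a unit of $T$, that is, of a constant times a product of powers of $g(0)$, $g(1)$ and the discriminant of $g$.

Let a root of $g$ go around $1$. By Proposition~\ref{prop:mc} with $\lambda=-1$, the monodromy of $\det W$ is $-1$. Next let two roots of $g$ collide in a disc $\Delta$. On $\Delta$ the system $\cM\otimes\chi$ is the sum of two copies of $\cK_{-1}(g)$, which is defined over $\Z$. By \eqref{eq:local} the monodromy of $\det W$ is the square of $\pm1$. So $\eta$ is the quadratic character of $c\,g(1)/g(0)^\epsilon$, with $c\in\Q^\times$ and $\epsilon\in\{0,1\}$.

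\emph{The cover.} Define $S'$ by adjoining successively $\rho,\rho'\in\A_K$, then $\beta\in\A_K$, then $\gamma\in\mathbb A^1$, with
\[
\rho^2=A,\quad\rho'^2=A-1,\qquad\beta^N=\delta\,\rho^{1+e}\rho'\,g(A),\qquad\gamma^2g(0)^\epsilon=c\,g(1).
\]
Each step is a torsor under a finite commutative group scheme. On $S'$ we have $\delta^2D(A)=\beta^{2N}$ and $\eta=1$, so $\det W$ is trivial.

The functions $\rho$, $\rho'$ and $A$ are rational in the free parameter $\alpha=\rho+\rho'$, because $\alpha^{-1}=\rho-\rho'$. Given $\alpha$ and $\beta$, the equation for $\beta$ prescribes the remainder $g_1$ of $g$ modulo $M=\prod_i(x-A_i)$. Thus $g=g_1+Mg_2$, with $g_2$ monic of degree $m-d\ge1$. The last equation is linear in the constant term of $g_2$, with the coefficient $cM(1)-\epsilon\gamma^2M(0)$. This coefficient is nonzero on a dense open subset of $S'$, since for $\epsilon=1$ its vanishing means $g(1)/g(0)=M(1)/M(0)$. On this subset $\alpha$, $\beta$, $\gamma$ and the other coefficients of $g_2$ are free coordinates. Lemma~\ref{lem:regular} applies.
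\end{proof}

\subsection{Characteristic two}

\begin{theorem}\label{thm:even}
Let $q$ be even, $N\ne5$ and $n\ge20d+4$. Then $\SU_n(q)$, respectively $\SL_n(q)$, is regular over $\Q$.
\end{theorem}

\begin{proof}
\emph{The family.} The cover $y=6^6\,5^{-5}z^5(1-z)$ of the $y$-line is defined over $\Q$ and has group $\operatorname{Sym}_6$. Its branch cycles at $0,1,\infty$ are a $5$-cycle, a transposition and a $6$-cycle. Let $\operatorname{Sym}_6$ act on the vectors of even weight in $\F_2^6$ modulo $(1,\ldots,1)$, and extend scalars to $\F_q$. This gives an irreducible symplectic system $\cH$ of rank four. A transposition acts as a transvection. A $5$-cycle has as eigenvalues the four primitive fifth roots of unity. A product of two disjoint $3$-cycles fixes no nonzero vector; hence neither does the $k$-th power of a $6$-cycle, if $3\nmid k$.

Put $n_0=n-20d+12\ge16$. Let $s=1$ if $3\mid n_0$, and $s=0$ otherwise. Then $n_0-16s$ is at least two and prime to $3$. Write $n_0-16s=a+b$ with $b\in\{1,2\}$, $a\ge1$ and $5\nmid a$. For polynomials $g$ of degree $d-1+s$ and $h$ of degree $d-1$, not necessarily monic, put
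\[
F=x^a(x-1)^b(g/h)^{12},\qquad E=x^a(x-1)^bg^{12}-h^{12}.
\]
Let $T$ be the space of the pairs for which $x(x-1)ghE$ is squarefree. It is not empty, since $1$ is not a critical value of a general multiple of $F$.

Let $\cM=F^*\cH$. As $F$ is unramified over $1$, the monodromy group of $\cM$ contains all transpositions, so $\cM$ is irreducible. The roots of $h$ are not singular. At $0$, at $1$ and at the roots of $g$ the local monodromy has order five. The pole of $F$ at infinity has order $a+b+12s$, which is prime to $3$. Hence
\[
D=\bigl(x(x-1)g\bigr)^4E,\qquad e_\infty=4,
\]
and by \eqref{eq:n} the rank of $W$ is $20d-12+16s+a+b=n$.

\emph{The monodromy.} Move $A_1$. The roots of $E$ give homologies of order $N$ and are not exceptional. The point $A_j$ is exceptional only for $j=-1$. At a point of order five, the roots of $(X-1)\mu_z$ are $1$ and the $\zeta\omega$, with $\omega$ a primitive fifth root of unity. They are distinct because $N\ne5$, so a binomial divisor has degree three or five. Degree three is impossible, since two of the $\zeta\omega$ would have a ratio of order three. Degree five would give $\zeta^5=1$. So at most $A_{-1}$ and $\infty$ are exceptional, and by Lemma~\ref{lem:big} the geometric monodromy group contains $\G(W)$.

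\emph{The cover.} Here $\eta=1$, since $\Lambda^\times$ has odd order. With $w=g(A)/h(A)$ we have
\[
\delta^4D(A)=h(A)^{16}u,\qquad u=\bigl(\delta A(A-1)w\bigr)^4\bigl(A^a(A-1)^bw^{12}-1\bigr).
\]
Since $N$ is odd, there is an integer $k$ with $16k\equiv-1$ modulo $N$. Define $S'$ by adjoining $\beta\in\A_K$ with $h(A)=u^k\beta^N$. On $S'$ the function $\delta^4D(A)$ is an $N$-th power, so $\det W$ is trivial.

The parameters $A$, $w$, $\beta$ determine $h(A)$ and $g(A)$. A polynomial of degree less than $d$ is freely determined by its value at $A$. Hence $A$, $w$, $\beta$ and, if $s=1$, the leading coefficient of $g$ are free coordinates on $S'$. Lemma~\ref{lem:regular} applies.
\end{proof}

\section{The groups $\SU_n(4)$}\label{sec:four}

In this section we are in the unitary case with $q=4$ and $N=5$, and we prove the following theorem.

\begin{theorem}\label{thm:four}
The group $\SU_n(4)$ is regular over $\Q$ for every $n\ge4$.
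\end{theorem}

The determinant of a hermitian system $W$ over $\F_{16}$ has order dividing five. If $5$ does not divide the rank, the twist of $W$ by a suitable power of $\det W$ has trivial determinant. In that case it suffices, by Lemma~\ref{lem:regular}, to find $W$ on an open subset of an affine space over $\Q$ with a geometric monodromy group containing $\SU(W)$.

\subsection{The family for $n\ge5$}
The character table of $\operatorname{Alt}_5=\SL_2(4)$ gives exactly $60$ triples with product one in the classes $(5A,5B,2A)$. All of them generate the group, so this class vector is rigid. The first two classes are conjugate over $k=\Q(\sqrt5)$. By the rigidity criterion \cite[\S8.2]{Se} there is a Galois cover of the $t$-line with group $\SL_2(4)$, defined over $\Q$ with the action of the group, which has these classes at $t=\sqrt5,-\sqrt5,\infty$.

Let $\cH$ be the associated symplectic system of rank two, and put $y=(t-\sqrt5)/(t+\sqrt5)$. We label the classes so that the local monodromy has the eigenvalues $\zeta^{\pm1}$ at $y=0$ and $\zeta^{\pm2}$ at $y=\infty$. At $y=1$ it is a transvection.

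Choose integers $a\ge2$ and $m$ as follows.
\begin{center}
\begin{tabular}{@{}lccc@{}}
\toprule
$n$ modulo $5$ & $0$ & $1,\,2,\,3$ & $4$\\
\midrule
$a$ & $n$ & $n-4$ & $n-6$\\
$m$ & $2$ & $2$ & $1$\\
\bottomrule
\end{tabular}
\end{center}
Let $\A_k$ be the Weil restriction of the affine line from $k$, with conjugate coordinates $P$, $P^*$. Put
\[
F=\frac g{g^*},\qquad g=(x-P)^a(x-A_1)(x-A_4),\qquad g^*=(x-P^*)^a(x-A_2)(x-A_3).
\]
The polynomials $g$ and $g^*$ are conjugate over $\Q$. So $y=F(x)$ defines a map to the $t$-line over $\Q$.

If $m=1$ let $V=\A_K\times\A_k$. If $m=2$ let $V$ be the hyperplane
\begin{equation}\label{eq:hyper}
a(P-P^*)+A_1+A_4-A_2-A_3=0,
\end{equation}
which is defined over $\Q$. In both cases $F-1$ vanishes at infinity to order at least $m$. Let $S\subset V$ be the open set on which the six points $A_i,P,P^*$ are distinct and $g-g^*$ has $a+2-m$ distinct roots. We shall see that it is not empty. On $S$ put
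\[
\cL=F^*\cH\otimes\chi,\qquad W=W(\cL).
\]

The monodromy group of $F^*\cH$ contains elements of orders five and two, so $\cL$ is irreducible. At $A_i$ the eigenvalues of $F^*\cH$ are $\zeta^{\pm i}$. Hence $\cL$ has there a homology with eigenvalue $\zeta^{2i}$. The points $P$ and $P^*$ each contribute two to \eqref{eq:rank} if $5\nmid a$, and they are not singular if $5\mid a$. A simple solution of $F=1$ contributes one. The double solution at infinity for $m=2$ is not singular, because a transvection has order two. The rank of $W$ is therefore $a$, $a+4$, $a+6$ in the three columns of the table. In each case it is $n$.

\begin{lemma}\label{lem:collide}
Suppose that a disc $\Delta$ in \eqref{eq:local} surrounds a collision of solutions of $F=1$, away from the six points. Then its contribution to $[W]$ is the permutation representation on the singular points in $\Delta$. This has determinant one, and it is unipotent if there are at most two such points.
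\end{lemma}

\begin{proof}
On $\Delta$ the character $\chi$ is trivial and $F$ is close to $1$. Near $y=1$ the system $\cH$ is an extension of two constant systems of rank one. So $j_*\cL$ has the class of two constant sheaves minus a skyscraper of rank one at each singular point. The last statement holds because $p=2$.
\end{proof}

\subsection{The monodromy}

\begin{proposition}\label{prop:mono}
The set $S$ is not empty, and the geometric monodromy group $\Gamma$ of $W$ contains $\SU(W)$.
\end{proposition}

\begin{proof}
We work over $\C$ and let $A_1$ and $A_2$ come together.

\emph{The limit.} Apart from $0$ and $\infty$, the critical points of $z^a(z-\alpha)/(z-1)$ are the two roots of $a(z-\alpha)(z-1)+(\alpha-1)z$. As $\alpha\to0$ they tend to $0$ and $(a+1)/a$. One critical value tends to zero and the other does not. So for small $\alpha\ne0$ the two values are different.

Choose one of these critical points if $m=2$, and a general point if $m=1$. Move it to infinity, and rescale the function so that its value there is $1$. We obtain
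\[
F_0=\frac{(x-P)^a(x-A_4)}{(x-P^*)^a(x-A_3)},
\]
where $F_0-1$ vanishes to order exactly $m$ at infinity and has $a+1-m\ge1$ further zeros, all simple. For $m=2$ this means in particular that $a(P-P^*)+A_4-A_3=0$.

Let $W_0$ be the middle convolution, with $\lambda=\zeta^3$ and parameter $b$, of the irreducible system
\[
F_0^*\cH\otimes\cK_{\zeta^3}(x-A_3)\otimes\cK_{\zeta^4}(x-A_4).
\]
In comparison with $\cL$, three points which contribute one to \eqref{eq:rank} are replaced by the point $b$, which contributes two. So $W_0$ has rank $n-1$.

By Proposition~\ref{prop:mc} its local monodromies at the simple solutions of $F_0=1$, at $A_3$ and at $A_4$ are homologies, with the eigenvalues $\zeta^3$, $\zeta^4$ and $\zeta$. Only $P$ and $P^*$ can be exceptional. They are singular only if $5\nmid a$, and then $n-1>4$. By Lemma~\ref{lem:big} the monodromy group of $W_0$ contains $\SU(W_0)$.

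\emph{The splitting.} For $\epsilon\ne0$ let $s(b)$ be the parameter with $A_1=b$ and $A_2=b+\epsilon$, with $P+\epsilon/a$ in place of $P$, and with $A_3,A_4,P^*$ unchanged. It lies in $V$. Fix a small $\rho>0$. Let $U$ be the compact set obtained from $\C$ by removing a neighbourhood of infinity and the open discs of radius $2\rho$ about the finite points of $F_0^{-1}\{0,1,\infty\}$. Let $\Delta_b$ be the disc of radius $\rho$ about $b$.

As $\epsilon\to0$, the map $F$ tends to $F_0$ outside $\Delta_b$, uniformly for $b\in U$. Since $\deg F=\deg F_0+1$, for small $\epsilon$ there is exactly one solution of $F=1$ in $\Delta_b$, and $s(b)\in S$.

The loop $F(\partial\Delta_b)$ is contractible in $\PP^1\setminus\{0,1,\infty\}$. So the monodromy of $\cL$ along $\partial\Delta_b$ is the scalar $\zeta^3$, and $\cL$ has no cohomology on this circle. The Mayer--Vietoris sequence splits $s^*W$, as a local system on $U$, into the parts which come from the outside and from the inside of $\Delta_b$. The first part extends to $\epsilon=0$, where it is $W_0$. Thus
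\[
s^*W=W_0\oplus W_1,\qquad\rk W_1=1 .
\]
Taking commutators, we see that $\Gamma$ contains $\SU(W_0)\times1$. This group has no proper nonzero invariant subspaces other than $W_0$ and $W_1$, so $W_1=W_0^\perp$.

\emph{The subspace $W_0$ is not stable under $\Gamma$.} Let $b$ go around the circle of radius $2\rho$ about a finite solution $x_0$ of $F_0=1$. This loop acts on $W_0$ with determinant $\zeta^3$.

Now let $b$ lie inside the circle. The six points remain distinct. Exactly two solutions of $F=1$ lie within $3\rho$ of $x_0$, and the other finite solutions remain simple. So $s(b)\in S$ except for finitely many $b$, at which those two solutions coincide. By Lemma~\ref{lem:collide} the local monodromy at each such $b$ is unipotent. Hence the loop acts as a product of unipotent elements of $\Gamma$. It has determinant one on every $\Gamma$-stable subspace, and so $W_0$ is not stable.

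\emph{Conclusion.} By Witt's theorem $\SU(W_0)$ has two orbits on the isotropic lines of $W$: the lines in $W_0$, and the others. The lines of the first orbit span $W_0$, so $\Gamma$ does not preserve this orbit. Thus $\Gamma$ is transitive on the isotropic lines. It contains all unitary transvections with centre in $W_0$, and hence all unitary transvections. These generate $\SU(W)$.
\end{proof}

This proves Theorem~\ref{thm:four} for $n\ge5$ not divisible by five.

\subsection{The determinant}
Let now $5\mid n$, so that $a=n$ and $m=2$. Put $u=A_1-A_2$.

\begin{proposition}\label{prop:det4}
The character $\det W$ is a power of $\langle u\rangle$.
\end{proposition}

\begin{proof}
The involution $\iota$ preserves $S$ and fixes $F$. By \eqref{eq:dual} it inverts $\det W$. We compute the monodromy of $\det W$ about the components of $V\setminus S$, at their general points. By Lemma~\ref{lem:collide} collisions of solutions of $F=1$ away from the six points contribute nothing. It remains to consider the hyperplanes on which two of the six points coincide.

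The hyperplanes $A_1=A_4$, $A_2=A_3$ and $P=P^*$ are stable under $\iota$. The monodromy about each of them is equal to its inverse and has order dividing five, so it is trivial.

The hyperplanes $A_i=P$ and $A_i=P^*$ are conjugate over $\Q$ to $A_1=P$ or to $A_1=P^*$. The points $P$ and $P^*$ are not singular for $\cL$, since $5\mid a$. Along $A_1=P$ no solution of $F=1$ approaches $P$, so there is no collision at $P$ and no contribution.

Near $A_1=P^*$ put $\epsilon=A_1-P^*$. On a small disc $\Delta$ about $P^*$ we have
\[
F=\theta\cdot\frac{x-A_1}{(x-P^*)^a},
\]
where $\theta$ is a unit, also for $\epsilon=0$. The singular points in $\Delta$ are $A_1$ and one solution of $F=1$. For small $\epsilon\ne0$ the map $F$ is injective on the disc $|x-A_1|\le|\epsilon|^2$, and the image contains the disc $|y|\le2$, because $a\ge5$. Let $\Delta'$ be the preimage of $|y|<2$ in this small disc. It contains both singular points. So $\Delta\setminus\Delta'$ is a half-open annulus on which $j_*\cL$ is locally constant, and
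\[
R\Gamma_c(\Delta,j_*\cL)=R\Gamma_c(\Delta',j_*\cL).
\]
On the family of the discs $\Delta'$, the function $x-A_1$ is $F$ times a fifth power, and the other $x-A_i$ are fifth powers. Hence $F$ identifies $\cL$ on $\Delta'$ with $\cH\otimes\cK_\zeta(y)$ on $|y|<2$. This family is constant, and the contribution is trivial.

The four remaining hyperplanes are $u_i=0$, and they are conjugate over $\Q$. Choose $l$ such that $\det W\otimes\langle u\rangle^{-l}$ is unramified along one of them. This character is defined over $\Q$, so it is unramified along all four and extends to $V$. It is therefore a character of $\operatorname{Gal}(\overline\Q/\Q)$, and $\iota$ fixes it. But $\iota$ also inverts it, and its order divides five. So it is trivial.
\end{proof}

Define $S'\to S$ by adjoining invertible $\kappa\in\A_k$ and $\beta\in\A_K$ with
\[
u=\kappa\beta^5 .
\]
This is a torsor under the kernel of a surjective homomorphism of tori. Since $\bar\kappa=\kappa$, we have $\langle\kappa\rangle=1$ by \eqref{eq:bracket}. So $\det W$ is trivial on $S'$.

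The linear map $u$ sends $V$ onto the subspace of trace zero in $\A_K$. Hence $S'$ is open in the product of an affine plane with the variety $\Tr_{K/\Q}(\kappa\beta^5)=0$. On the nonempty open subset where $\Tr_{K/k}(\beta^5)\ne0$, the solutions are
\[
\kappa=\frac{c\sqrt5}{\Tr_{K/k}(\beta^5)},\qquad c\in\mathbb A^1 .
\]
So this subset is open in an affine space over $\Q$. Lemma~\ref{lem:regular} and Proposition~\ref{prop:mono} now prove Theorem~\ref{thm:four} for $5\mid n$.

\subsection{Rank four}
Let $S$ be a sufficiently small dense open subset of $\A_K^2$, with coordinates $\xi$, $\upsilon$. There is a unique monic quartic $f$ with $f(\xi_i)=\upsilon_i^2$ for all $i$, and its coefficients lie in $\Q(S)$. Let $E$ be the elliptic curve $y^2=f(x)$, with one of its two rational points at infinity as origin. It carries the four conjugate points $B_i=(\xi_i,\upsilon_i)$. In this subsection put
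\[
A_i=B_i+B_{2i}-B_{4i}\in E,
\]
with indices modulo five. For fixed $E$ the map $(B_i)\mapsto(A_i)$ is an isogeny of $E^4$, because $1+X-X^2$ vanishes at no fourth root of unity. In particular the $A_i$ are generically distinct.

Choose a function $h$ on $E$ over $K(S)$ with the divisor $(A_1)+(B_4)-(B_1)-(B_2)$, and put $\chi=\langle h\rangle$. By \eqref{eq:bracket} the monodromy of $\chi$ is $\zeta^i$ at $A_i$, and it is $\zeta^{4l-l-3l}=1$ at $B_l$. So $W=W(\chi)$ is hermitian, and it has rank four by \eqref{eq:rank}.

Fix a general complex quartic $f$. The parameters which give $f$ form a dense open subset of $E^4$, with the coordinates $B_i$. Fix also general points $A_2,A_3,A_4$. As $A_1$ runs through $E$, the tuple $(B_i)$ runs through an abelian cover of $E$, and all but finitely many points of this cover lie in $S$.

At one of these points choose a nonseparating simple closed curve $c$ on $E$, avoiding the $A_i$, along which $\chi$ is nontrivial. This is possible because pushing $c$ across $A_1$ multiplies its monodromy by $\zeta^{\pm1}$. Identify $E\setminus c$ with $\C^\times$ by an orientation-preserving homeomorphism, and let $A_1$ move only in this cylinder.

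Since $\chi$ has no cohomology on $c$, the space $W$ is the parabolic cohomology of a system of rank one on the sphere, with the singular points $A_1,\ldots,A_4,0,\infty$. The monodromies at $0$ and $\infty$ are mutually inverse and do not depend on $A_1$. Up to a character, $W$ is therefore the pullback to an abelian cover of a middle convolution with $\lambda=\zeta$ and $r=1$.

The point $A_2$ gives a homology with eigenvalue $\zeta^3$. The exceptional points are those with $\zeta v_z=1$, namely $A_4$ and at most one of $0$ and $\infty$. By Lemma~\ref{lem:big} the monodromy group of the convolution contains $\SU_4(4)$. This group is perfect, so the geometric monodromy group of $W$ contains it too. As $5\nmid4$, the proof of Theorem~\ref{thm:four} is complete.\qed

\section{The main theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
Each of the following groups is the Galois group of a regular extension of $\Q(t)$, and so is its simple quotient.
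\begin{enumerate}
\item[(i)] The group $\SU_n(4)$, for every $n\ge3$.
\item[(ii)] The group $\SU_n(q)$, respectively $\SL_n(q)$, for every prime power $q$, every $N$ which is admissible in the unitary, respectively linear, case, and every
\[
n\ge\begin{cases}4\varphi(N)+2&\text{if $q$ is odd},\\20\varphi(N)+4&\text{if $q$ is even}.\end{cases}
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For $n\ge4$, part (i) is Theorem~\ref{thm:four}. The group $\SU_3(4)=U_3(4)$ is regular over $\Q$ by \cite[Theorem~5.1]{Sh}. Part (ii) is given by Theorems~\ref{thm:odd} and~\ref{thm:even}, unless $q$ is even and $N=5$. Then $\Lambda=\F_{16}$, and $5$ is not admissible in the linear case. So we are in the unitary case with $q=4$, which is (i).
\end{proof}

\begin{corollary}\label{cor:main}
Let $n\ge2q+4$ if $q$ is odd, and $n\ge20q+4$ if $q$ is even. Then $\SU_n(q)$ and $U_n(q)$ are regular over $\Q$, and so are $\SL_n(q)$ and $\operatorname{PSL}_n(q)$ if $q\ge5$.

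For every $n\ge10$ and every odd prime $p$, the group $\SU_n(p)$ is regular over $\Q$ if $p\not\equiv1\pmod{12}$, and $\SL_n(p)$ is regular over $\Q$ if $p\ge5$ and $p\not\equiv-1\pmod{12}$.
\end{corollary}

\begin{proof}
For the first statement take $N=q\pm1$. Then $\varphi(N)\le q$, and $\varphi(N)\le(q+1)/2$ if $q$ is odd. For the second take $N=3$ or $N=4$.
\end{proof}

\section{The remaining cases}\label{sec:open}

One would like to know that every simple group $U_n(q)$ is regular over $\Q$. We have proved this for $q=4$ only. For each other $q$ finitely many $n$ are not covered, and we do not claim that the constants in Theorem~\ref{thm:main}(ii) are optimal. A bound independent of $q$ would seem to need another idea, since our character $\chi$ already has $\varphi(N)$ branch points. The linear groups over $\F_2$, $\F_3$ and $\F_4$ are not treated, because no $N$ is admissible for them.

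The family of Section~\ref{sec:four} with $a=5$ has rank three where $F-1$ has a second double zero. This condition is not linear, and we have found no rational curve of such parameters. The case $n=3$ of Theorem~\ref{thm:main}(i) therefore rests on \cite{Sh}; it is the only place where that paper is used.

\end{document}
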